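\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hd}{\mathcal{H}^d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\textsc{\underline{Step #1}: #2.}}

\title[Energy conservation by a choice of frame]{Energy conservation for inhomogeneous incompressible Euler by a choice of frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

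\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Inversi and Violini on the energy dissipation of the inhomogeneous incompressible Euler system. For a bounded $BV$ density and a bounded $BD$ velocity, we show that in every Galilean frame the dissipation is controlled by the diagonal derivatives $\partial_j u_j$ and $\partial_j(\rho u_j)$. At each point some frame makes all of them vanish, so there is no dissipation. The proof uses the product rule, weak-$*$ compactness and difference quotients. It needs no fine property of $BV$ or $BD$ functions, and it allows vacuum and a merely integrable pressure. We also prove, without the theory of normal traces, that the dissipation does not charge rectifiable hypersurfaces on which the solution has one-sided limits.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, the velocity $u$ and the pressure $p$ of an ideal incompressible fluid driven by a force $f$ obey
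\begin{equation}\label{E}\tag{E}
\left\{\begin{array}{l}
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p=f\\
\partial_t\rho+\Div(\rho u)=0\\
\Div u=0
\end{array}\right.\qquad\text{in }Q.
\end{equation}
All our statements are local, so $Q$ is an arbitrary open subset of $\R^d\times\R$. This includes cylinders $\Omega\times(0,T)$ and periodic solutions. The operators $\nabla$, $\Div$ and the symmetric gradient $E_{ij}u=\frac12(\partial_ju_i+\partial_iu_j)$ act on the space variables only. Repeated indices are never summed implicitly.

\subsection{A brief background}
Following Duchon and Robert \cite{DR}, the dissipation of a weak solution is the distribution $D[u]$ defined by
\begin{equation}\label{eq:balance}
\partial_t\Big(\rho\frac{|u|^2}{2}\Big)+\Div\Big(\Big(\rho\frac{|u|^2}{2}+p\Big)u\Big)=-D[u]+f\cdot u .
\end{equation}
When $\rho\equiv1$, it vanishes if $u$ has more than one third of a derivative in $L^3$ \cite{CET,DR}. Bounded velocities of bounded variation ($BV$) or bounded deformation ($BD$) lie on this threshold, and Burgers shocks show that incompressibility must then play a role. Shvydkoy \cite{Shv} proved energy conservation for vortex sheets. De Rosa and Inversi \cite{DI} treated $L^\infty_{x,t}\cap L^1_tBV_x$ through the Alberti--Ambrosio optimization of the convolution kernel \cite{Amb}. With Nesi \cite{DIN}, they excluded dissipation on rectifiable hypersurfaces where the solution has traces.

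Inversi and Violini \cite{IV} extended this analysis to \eqref{E}. Their first theorem \cite[Theorem 1.2]{IV} concerns bounded $(\rho,u,p)$ with $f\in L^1$, $\rho\in L^1_tBV_x$ and $\rho$ bounded away from zero. It states that $D[u]$ is a Radon measure with
\begin{equation}\label{eq:IV}
|D[u]|\ll|\nabla^s\rho_t|\otimes\mathrm{d}t\quad\text{if }u\in L^1_tBV_x,
\qquad
|D[u]|\ll(|\nabla^s\rho_t|+|E^su_t|)\otimes\mathrm{d}t\quad\text{if }u\in L^1_tBD_x,
\end{equation}
where $s$ marks the singular part. The proof splits difference quotients into regular and singular parts, treats $BV$ and $BD$ separately, and uses the Alberti--Ambrosio optimization. Their second theorem \cite[Theorem 1.3]{IV} is Theorem \ref{t:B} below. Its proof rests on the theory of normal traces of measure-divergence fields \cite{ACM,CDIN}.

The closest results to ours are due to Inversi. He proved that $D[u]\equiv0$ for bounded $BD$ velocities, first when $\rho\equiv1$ \cite{Inv25} and then for $BV$ densities \cite[Section 5]{Inv26}, which improves \eqref{eq:IV}. His method computes the limit of the approximate energy flux by blow-up. It relies on the structure theory of $BV$ and $BD$, in particular on the theorem of Ambrosio, Coscia and Dal Maso \cite[Theorem 6.1]{ACD} that $|Eu|$-almost every point is a Lebesgue point or a jump point of $u$. A variable density is handled by the Favre average, which divides by the mollified density. The vanishing of $D[u]$ away from vacuum is thus known, and our contribution is a more elementary proof.

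\subsection{Main results}

\begin{definition}
Given $f\in L^1_\loc(Q)$, a weak solution is a triple with $\rho,u\in L^\infty(Q)$ and $p\in L^1_\loc(Q)$ that satisfies the three equations of \eqref{E} in $\mathcal D'(Q)$.
\end{definition}

\begin{theorem}\label{t:A}
Let $(\rho,u,p)$ be a weak solution such that $\nabla\rho$ and $Eu$ are Radon measures on $Q$. Then $D[u]\equiv0$.
\end{theorem}

By Fubini's theorem, the assumption holds when $\rho\in L^1_tBV_x$ and $u$ belongs to $L^1_tBV_x$ or $L^1_tBD_x$. Hence Theorem \ref{t:A} contains both parts of \eqref{eq:IV}. It also contains their refinements \cite[Theorem 3.1 and Corollary 1.4]{IV}, including the case $u\in BD_{x,t}$. No lower bound on the density and no boundedness of the pressure are needed.

The proof is based on the estimate
\begin{equation}\label{eq:diag}
|D[u]|\le C\sum_{j=1}^d\big(|\partial_j(\rho u_j)|+|\partial_ju_j|\big).
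\end{equation}
The left-hand side is the same in all Galilean frames, while the right-hand side is not. Near a given point we let the frame move with the fluid, which removes the contribution of $\nabla\rho$. We then rotate it so that the trace-free matrix $Eu$ has zero diagonal. The same argument covers $BV$ and $BD$, and it never separates the absolutely continuous, Cantor and jump parts of a derivative. Blow-ups, traces and rectifiability do not occur in it.

Several ingredients have precedents. Bounding a defect measure in terms of an arbitrary choice, and then optimizing that choice pointwise, is the idea of Ambrosio \cite{Amb}, who built on the anisotropic kernels of Bouchut \cite{Bou}. Here the choice is a frame, and Alberti's lemma is replaced by a classical fact of linear algebra. Testing with the space-time mollified velocity to allow vacuum is done in \cite{FGSW}. Writing the flux in terms of $Eu$ and moving the mollifier onto the other factor is done in \cite{Inv25}.

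For the second result, let $\Sigma\subset Q$ be a Lipschitz hypersurface with unit normal $n$. A bounded function $g$ has \emph{bilateral traces} on $\Sigma$ if, for $\Hd$-a.e.\ $z\in\Sigma$, there are values $g^\pm$ such that
\begin{equation}\label{eq:trace}
g(z+ry)\to g^+\mathbf 1_{\{y\cdot n(z)>0\}}+g^-\mathbf 1_{\{y\cdot n(z)<0\}}\qquad\text{in }L^1_\loc(\R^{d+1})\text{ as }r\to0 .
\end{equation}
In \cite{IV} the limit is taken along each sequence $r_k\to0$, outside a null set that may depend on the sequence. The choice $r_k=2^{-k}$ shows that the two definitions agree.

\begin{theorem}\label{t:B}
Let $(\rho,u,p)$ be a weak solution such that $p$ is bounded and $D[u]$ is a Radon measure. Let $\Sigma=N\cup\bigcup_{k\in\mathbb N}\Sigma_k\subset Q$, where $\Hd(N)=0$ and each $\Sigma_k$ is a Lipschitz hypersurface on which $\rho,u,p$ have bilateral traces. Then $|D[u]|(\Sigma)=0$.
\end{theorem}

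The cancellation in the jump relations behind this result is the one found in \cite{Shv,DIN,IV}. We reach it by a single blow-up, with no normal traces and no distinction of cases.

\subsection{Plan of the paper}
Section \ref{s:tools} proves the two lemmas needed for Theorem \ref{t:A} and recalls two textbook facts needed for Theorem \ref{t:B}. The theorems are proved in Section \ref{s:proofs}.

\section{Tools}\label{s:tools}

Bounded functions on $Q$ are extended by zero, and $\xi\in\R^d$ is identified with $(\xi,0)\in\R^{d+1}$. Radon measures are locally finite and may be signed or vector valued. Integrals with no measure indicated are with respect to $\mathrm{d}x\dd t$.

\subsection{Even kernels and the product rule}
A \emph{kernel} is an even nonnegative function $\eta\in C_c^\infty(\R^{d+1})$ with integral one. We write $\eta\to\delta$ when the support of $\eta$ shrinks to the origin, with no restriction on the shape of $\eta$.

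The product rule \eqref{eq:leibniz} below is that of Vol'pert \cite{Vol}. We state it with weak limits of mollifications in place of precise representatives, in the spirit of \cite{CF}, and in this form it needs no fine properties. We then use the rule itself to identify the weak limits.

\begin{lemma}\label{l:kernel}
Let $\rho,u\in L^\infty(Q)$, and assume that $\nabla\rho$ and $Eu$ are Radon measures. Set $\mu=|\nabla\rho|+|Eu|$ and write $Eu=M\mu$.
\begin{enumerate}
\item[(i)] There is a Borel field $\bar u$ with $|\bar u|\le\|u\|_\infty$ such that, for all $c\in\R^d$ and all unit $\xi\in\R^d$, the distribution $\partial_\xi(\rho\,(u-c)\cdot\xi)$ is a Radon measure and
\[
\big|\partial_\xi\big(\rho\,(u-c)\cdot\xi\big)\big|\le\big(\|\rho\|_\infty|M\xi\cdot\xi|+|\bar u-c|\big)\,\mu .
\]
\item[(ii)] For each pair $i,j$, the functions $\rho u_iu_j\,E_{ij}(u*\eta)$ have a limit in $\mathcal D'(Q)$ as $\eta\to\delta$.
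\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence $\eta_n\to\delta$, and let $\mathcal P$ be the algebra of polynomials in $\rho,u_1,\dots,u_d$. There are countably many monomials, so along a subsequence $a*\eta_n$ has a weak-$*$ limit $\bar a$ in $L^\infty(\mu)$ for every $a\in\mathcal P$. If $\lambda\ll\mu$ is a Radon measure and $\varphi\in C_c^\infty(Q)$, then
\begin{equation}\label{eq:move}
\int\varphi\,a\,(\lambda*\eta_n)=\int(\varphi a)*\eta_n\dd\lambda\longrightarrow\int\varphi\,\bar a\dd\lambda ,
\end{equation}
because $\eta_n$ is even and $(\varphi a)*\eta_n-\varphi\,(a*\eta_n)\to0$ uniformly.

Fix $\xi\in\R^d$. Let $\mathcal P_\xi$ be the set of $a\in\mathcal P$ such that $\partial_\xi a=a'\mu$ for some $a'\in L^1_\loc(\mu)$. It contains $\rho$ and $v:=u\cdot\xi$, with $v'=M\xi\cdot\xi$. For $a,b\in\mathcal P_\xi$, we use \eqref{eq:move} to pass to the limit in
\[
\partial_\xi\big(a\,(b*\eta_n)\big)=(b*\eta_n)\,\partial_\xi a+a\,\big((\partial_\xi b)*\eta_n\big).
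\]
This shows that $ab\in\mathcal P_\xi$ and
\begin{equation}\label{eq:leibniz}
(ab)'=\bar b\,a'+\bar a\,b'\qquad\mu\text{-a.e.}
\end{equation}
The choice $a=\rho$, $b=(u-c)\cdot\xi$ gives (i).

For (ii), set $G=\rho u\otimes u$. By \eqref{eq:move}, the limit along our subsequence is $\bar G_{ij}M_{ij}\mu$. It is therefore enough to show that, on $\{M\ne0\}$, the matrix $\bar G$ does not depend on the sequence of kernels. Let $b=\rho v^2=G\xi\cdot\xi\in\mathcal P_\xi$. By \eqref{eq:leibniz} we have $(vb)'=\bar b\,v'+\bar v\,b'$ and $(v^2)'=2\bar v\,v'$. Eliminating $\bar v$, we find
\[
(\bar G\xi\cdot\xi)\,(M\xi\cdot\xi)^2=\bar b\,(v')^2=v'\,(vb)'-\tfrac12(v^2)'\,b'\qquad\mu\text{-a.e.}
\]
No kernel appears on the right. So if $\tilde G$ comes from another sequence, then at $\mu$-a.e.\ point the polynomial $\big((\bar G-\tilde G)\xi\cdot\xi\big)(M\xi\cdot\xi)^2$ vanishes for all $\xi\in\mathbb Q^d$. One of its factors must be the zero polynomial. Since the matrices are symmetric, either $M=0$ or $\bar G=\tilde G$.
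\end{proof}

\subsection{Averages on segments and difference quotients}
For $\xi\in\R^{d+1}$ with $|\xi|\le1$ and $\e>0$, we set
\begin{equation}\label{eq:A}
A^\e_\xi w=\frac1{2\e}\int_{-\e}^{\e}w(\cdot+s\xi)\dd s,\qquad\text{so that}\qquad
\partial_\xi A_\xi^\e w=\frac{w(\cdot+\e\xi)-w(\cdot-\e\xi)}{2\e}.
\end{equation}
These operators commute, and $A^\e_0$ is the identity. Let $K_r$ be the closed $r$-neighborhood of a compact set $K\subset Q$. If $\partial_\xi w$ is a Radon measure and $|s|$ is small, then
\begin{equation}\label{eq:dq}
\|w(\cdot+s\xi)-w\|_{L^1(K)}\le|s|\,|\partial_\xi w|(K_{|s|}).
\end{equation}
This is the fundamental theorem of calculus for smooth $w$, and it follows by mollification in general. The next lemma is a one-dimensional relative of the DiPerna--Lions commutator estimate \cite{DL}.

\begin{lemma}\label{l:segment}
Let $\xi,\zeta\in\R^{d+1}$ have length at most one. Let $b,w\in L^\infty(Q)$ be such that $\partial_\xi b$ and $\partial_\zeta w$ are Radon measures. If $\varphi\in C_c^\infty(Q)$, $|\varphi|\le1$ and $K=\supp\varphi$, then
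\[
\limsup_{\e\to0}\Big|\int\varphi\,b\,w\,\partial_\xi A^\e_\xi A^\e_\zeta w+\frac12\int b\,w^2\,\partial_\xi\varphi\Big|
\le\|w\|_\infty^2\,|\partial_\xi b|(K)+\|bw\|_\infty\,|\partial_\zeta w|(K).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:dq},
\[
\|\partial_\xi A^\e_\xi(A^\e_\zeta w-w)\|_{L^1(K)}\le\e^{-1}\|A^\e_\zeta w-w\|_{L^1(K_\e)}\le|\partial_\zeta w|(K_{2\e}).
\]
Thus we may drop $A^\e_\zeta$ at the cost of the last term in the statement. Write $\tau g=g(\cdot+\e\xi)$. A change of variables gives
\[
\int\varphi\,b\,w\,\partial_\xi A^\e_\xi w
=-\frac12\int\frac{\tau(\varphi b)-\varphi b}{\e}\,w\,\tau w
=-\frac12\int\frac{\tau\varphi-\varphi}{\e}\,w\,\tau(bw)-\frac12\int\varphi\,\frac{\tau b-b}{\e}\,w\,\tau w .
\]
The first term on the right tends to $-\frac12\int bw^2\partial_\xi\varphi$, since translations are continuous in $L^1_\loc$. By \eqref{eq:dq}, the second is at most $\|w\|_\infty^2|\partial_\xi b|(K_\e)$ in absolute value.
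\end{proof}

\subsection{Densities of measures}\label{ss:dens}
The following facts are used only for Theorem \ref{t:B}. Let $\theta\ge0$ and $\gamma$ be Radon measures on $Q$.
\begin{enumerate}
\item[(a)] For $\theta$-a.e.\ $z$, the ratio $\gamma(B_r(z))/\theta(B_r(z))$ converges as $r\to0$ to the density at $z$ of the absolutely continuous part of $\gamma$ with respect to $\theta$ \cite[Theorem 2.22]{AFP}.
\item[(b)] If $s>0$ and $\limsup_{r\to0}r^{-d}\theta(B_r(z))\le s$ at every point of a Borel set $S$, then $\theta(S)\le C_d\,s\,\Hd(S)$ \cite[Theorem 2.56]{AFP}.
\end{enumerate}

\section{Proofs of the results}\label{s:proofs}

\subsection{The diagonal estimate and the choice of frame}

\begin{proposition}\label{p:diag}
Under the assumptions of Theorem \ref{t:A}, $D[u]$ is a Radon measure and \eqref{eq:diag} holds. The constant depends only on $d$ and on upper bounds for $\|\rho\|_\infty$ and $\|u\|_\infty$.
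\end{proposition}

\begin{proof}
Let $\nu=\sum_j(|\partial_j(\rho u_j)|+|\partial_ju_j|)$, which is a Radon measure by Lemma \ref{l:kernel}(i). The continuity equation gives $|\partial_t\rho|\le\nu$. Fix $\varphi\in C_c^\infty(Q)$ with $|\varphi|\le1$ and let $K=\supp\varphi$. By the Riesz theorem and outer regularity, it suffices to prove that $|\langle D[u],\varphi\rangle|\le C\nu(K)$.

\step{1}{Testing the equation}
For a kernel $\eta$ with small support, set
\[
I_t(\eta)=\int\varphi\,\rho u\cdot\partial_t(u*\eta),\qquad
I_{ij}(\eta)=\int\varphi\,\rho u_iu_j\,E_{ij}(u*\eta).
\]
We test the momentum equation with $\varphi\,(u*\eta)$. Since $u*\eta$ is divergence-free near $K$ and $u\otimes u$ is symmetric,
\[
I_t(\eta)+\sum_{i,j}I_{ij}(\eta)=-\int\big[(\partial_t\varphi+u\cdot\nabla\varphi)\,\rho u+p\nabla\varphi+\varphi f\big]\cdot(u*\eta).
\]
As $\eta\to\delta$, we have $u*\eta\to u$ weakly-$*$ in $L^\infty$. By \eqref{eq:balance}, the right-hand side then tends to
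\[
-\langle D[u],\varphi\rangle-\frac12\int\rho|u|^2(\partial_t\varphi+u\cdot\nabla\varphi).
\]
Each $I_{ij}(\eta)$ has a limit $I_{ij}$ by Lemma \ref{l:kernel}(ii). Hence $I_t(\eta)$ has a limit $I_t$ as well, and
\begin{equation}\label{eq:split}
-\langle D[u],\varphi\rangle=\Big[I_t+\frac12\int\rho|u|^2\partial_t\varphi\Big]
+\sum_{i,j}\Big[I_{ij}+\frac14\int\big(\rho u_j\,u_i^2\,\partial_j\varphi+\rho u_i\,u_j^2\,\partial_i\varphi\big)\Big].
\end{equation}

\step{2}{A different average for each term}
Since the limits exist separately, each may be computed with its own kernels. Let $e_1,\dots,e_d,e_t$ be the coordinate vectors. The operator $A^\e_{e_i}A^\e_{e_j}$ is the convolution with an even probability measure $\kappa_\e$ supported in $\overline B_{2\e}$, and $E_{ij}(u*\kappa_\e)$ is a bounded function by \eqref{eq:A}. Thus $I_{ij}(\kappa_\e)$ makes sense, and there is a kernel $\eta_\e$ supported in $B_\e$ with $|I_{ij}(\kappa_\e*\eta_\e)-I_{ij}(\kappa_\e)|\le\e$. The functions $\kappa_\e*\eta_\e$ are kernels and tend to $\delta$, so
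\[
I_{ij}=\lim_{\e\to0}I_{ij}(\kappa_\e)
=\lim_{\e\to0}\frac12\int\varphi\,\Big[(\rho u_j)\,u_i\,\partial_jA^\e_{e_j}A^\e_{e_i}u_i+(\rho u_i)\,u_j\,\partial_iA^\e_{e_i}A^\e_{e_j}u_j\Big].
\]
The same reasoning, applied to $A^\e_{e_t}$ and the bounded function $\partial_tA^\e_{e_t}u$, gives
\[
I_t=\lim_{\e\to0}\sum_i\int\varphi\,\rho\,u_i\,\partial_tA^\e_{e_t}u_i .
\]
We apply Lemma \ref{l:segment} with $(\xi,\zeta,b,w)$ equal to
\[
(e_j,e_i,\rho u_j,u_i),\qquad(e_i,e_j,\rho u_i,u_j),\qquad(e_t,0,\rho,u_i).
\]
In each case $|\partial_\xi b|\le\nu$ and $|\partial_\zeta w|\le\nu$. Hence every bracket in \eqref{eq:split} is at most $C\nu(K)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $\mu$, $M$ and $\bar u$ be as in Lemma \ref{l:kernel}. Since $\Div u=0$, we have $\tr M=0$ $\mu$-a.e.

\step{1}{Changing the frame}
Let $c\in\R^d$ with $|c|\le\|u\|_\infty$, and let $R$ be an orthogonal matrix with columns $\xi_1,\dots,\xi_d$. With the volume preserving map $\Phi(y,t)=(Ry+ct,t)$, the triple
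\[
\big(\rho\circ\Phi,\ R^T(u\circ\Phi-c),\ p\circ\Phi\big)
\]
solves \eqref{E} in $\Phi^{-1}(Q)$ with force $R^Tf\circ\Phi$, and it satisfies the assumptions of the theorem. Its dissipation is $D[u]\circ\Phi$. To see this, subtract from \eqref{eq:balance} the momentum equation multiplied by $c$, and add the continuity equation multiplied by $|c|^2/2$. We apply Proposition \ref{p:diag} to this triple, return to the original variables and use Lemma \ref{l:kernel}(i):
\[
|D[u]|\le C\sum_j\Big(\big|\partial_{\xi_j}\big(\rho\,(u-c)\cdot\xi_j\big)\big|+\big|\partial_{\xi_j}(u\cdot\xi_j)\big|\Big)
\le C'\Big(|\bar u-c|+\sum_j|M\xi_j\cdot\xi_j|\Big)\mu .
\]
The constants do not depend on $(c,R)$. In particular $|D[u]|=g\mu$ for some $g\ge0$. Outside a single $\mu$-null set,
\begin{equation}\label{eq:pointwise}
g(z)\le C'\Big(|\bar u(z)-c|+\sum_j|M(z)\xi_j\cdot\xi_j|\Big)
\end{equation}
holds for a countable dense set of pairs $(c,R)$, and hence for all of them by continuity.

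\step{2}{Choosing the frame}
A trace-free quadratic form vanishes on all vectors of some orthonormal basis. This is clear in dimension one. In higher dimension the form is not definite, so it vanishes at a unit vector $\xi_1$. Its restriction to $\xi_1^\perp$ is again trace-free, and we conclude by induction. Taking such a basis for $M(z)$ and $c=\bar u(z)$ in \eqref{eq:pointwise}, we obtain $g(z)=0$.
\end{proof}

\begin{remark}
Both Lemma \ref{l:kernel}(ii) and the choice $\zeta=e_i$, $w=u_i$ use that the transported quantity is the velocity itself. The argument therefore does not give renormalization for a passive scalar transported by a $BD$ field.
\end{remark}

\subsection{Dissipation on rectifiable sets}

\begin{proof}[Proof of Theorem \ref{t:B}]
Consider the bounded space-time field $V=\big((\rho|u|^2/2+p)u,\ \rho|u|^2/2\big)$ and the Radon measure $\lambda=\Div_{x,t}V=f\cdot u-D[u]$. Since $\Sigma$ is Lebesgue null, we have to show that $|\lambda|(\Sigma)=0$.

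\step{1}{A density bound}
Fix a radially nonincreasing $\psi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. By fact (a) of Section \ref{ss:dens}, for $|\lambda|$-a.e.\ $z$ there is $\sigma\in\{\pm1\}$ such that $|\lambda|(B_s(z))\le2\sigma\lambda(B_s(z))$ for all small $s$. The superlevel sets of $\psi((\cdot-z)/r)$ are balls centered at $z$. Integrating over the levels, we get for small $r$
\begin{equation}\label{eq:density}
\frac{|\lambda|(B_r(z))}{r^d}\le\frac{2}{r^d}\Big|\int\psi\Big(\frac{\cdot-z}{r}\Big)\dd\lambda\Big|
=2\Big|\int_{\R^{d+1}}V(z+ry)\cdot\nabla_y\psi(y)\dd y\Big|\le C\|V\|_\infty .
\end{equation}
By (b), $|\lambda|$ vanishes on $\Hd$-null sets. We may therefore assume that $\Sigma$ is a Borel subset of one $\Sigma_k$ with $\Hd(\Sigma)<\infty$. For $|\lambda|$-a.e.\ $z\in\Sigma$, the bound \eqref{eq:density} holds, the limits \eqref{eq:trace} exist for $\rho,u,p$, and
\begin{equation}\label{eq:force}
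\int_{B_r(z)}|f|=o\big(|\lambda|(B_r(z))\big)=o(r^d).
\end{equation}
The last property follows from (a), because $|f|\dd x\dd t$ gives no mass to $\Sigma$. Fix such a point $z$ and write $n(z)=(n_x,n_t)$.

\step{2}{The blow-up}
The functions $(\rho,u,p)(z+r\,\cdot)$ solve \eqref{E} with force $rf(z+r\,\cdot)$, which tends to $0$ in $L^1_\loc$ by \eqref{eq:force}. They are uniformly bounded, so their piecewise constant limit solves \eqref{E} with no force. Write $[g]=g^+-g^-$. The continuity equation says that $m:=\rho^\pm(u^\pm\cdot n_x+n_t)$ is the same on both sides. The other two equations say that $[u]\cdot n_x=0$ and $m[u]+[p]n_x=0$. Therefore
\[
[V]\cdot n=m\,\frac{|u^+|^2-|u^-|^2}{2}+[p\,u\cdot n_x]=\big(m[u]+[p]n_x\big)\cdot\frac{u^++u^-}{2}=0 .
\]
So the $L^1_\loc$ limit of $V(z+r\,\cdot)$ is divergence-free in space-time, and \eqref{eq:density} gives $r^{-d}|\lambda|(B_r(z))\to0$. This holds for $|\lambda|$-a.e.\ $z\in\Sigma$. By (b), $|\lambda|(\Sigma)\le C_d\,s\,\Hd(\Sigma)$ for every $s>0$, and so $|\lambda|(\Sigma)=0$.
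\end{proof}

\end{document}
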